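# Frame-indifferent viscoelasticity with self-contact, without second gradients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence of injective weak solutions, for large data and in every dimension, for a class of frame-indifferent Kelvin–Voigt solids whose stress depends only on ∇y and ∇ẏ. Inertia and self-contact are included. The stored energy needs neither convexity nor coercivity. In exchange, the viscous stress must grow superexponentially at large strain rates; it may be linear below any prescribed rate. For the quasistatic second-grade model of Krömer and Roubíček we also prove exact energy balance through self-contact, when d = 2, or when d = 3 and p > 6.

## 1. Introduction

**Previous results.** Krömer and Roubíček [KR] constructed weak solutions of quasistatic frame-indifferent viscoelasticity under the Ciarlet–Nečas condition. Their contact reaction is a distribution supported on the contact set. The best later results are those of Češík, Gravina and Kampschulte [CGK1, CGK2]. They treat inertia and Lipschitz domains, and obtain a measure-valued normal contact force and an energy inequality.

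All three papers require an energy that controls ‖∇²y‖ in Lᵖ with p > d. This gives compactness of ∇y, a lower bound on det ∇y [HK], and access to the Korn inequality of Neff and Pompe [Po].

Materials without higher gradients are called *simple*. For them, weak solutions are known for viscous stresses that violate frame indifference [FD, Tv]. With frame indifference there are measure-valued solutions [De], local smooth solutions [LeM], and one-dimensional results [MOS]. The existence of weak solutions for simple materials is stated as open in [BKK, §2.1].

**New results.**

1. Theorem 1 removes the second gradient. To our knowledge it is the first large-data global existence theorem for weak, rather than measure-valued, solutions for a frame-indifferent simple Kelvin–Voigt solid in dimension d ≥ 2, with or without self-contact.
2. Theorem 2 stays in the model of [KR]. For the exponents in the abstract, it strengthens the known energy inequality to an equality for every solution with a normal contact force.

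**Limits.** Theorem 1 does not contain the results of [KR, CGK1, CGK2]. It needs positive mass density and the growth condition (A3) below, so it does not settle purely linear viscosity or the quasistatic simple problem. Its test functions are of Eulerian type. As in [KR], and unlike [CGK1, CGK2], it does not determine the sign or direction of the contact reaction. Friction and adhesion are therefore not excluded.

**Earlier ideas used.** Propagation of compactness in viscoelasticity goes back to [FD, LiM]. Exponential viscosity was used to control the density of compressible fluids in [Ma]. Test functions of the form ψ∘y are as in [Ba], and time averaging at variable density is as in [FMR]. Our relaxation of inertia is a variant of the time delay in [BKS].

## 2. Statement of the results

Let d ≥ 2, let Ω ⊂ ℝᵈ be a bounded Lipschitz domain, and put Q = (0,T)×Ω. For F ∈ GL⁺(d) write

$$J=\det F,\qquad \mathsf C=F^\top F,\qquad N(F)=\max\{\|F\|_{\rm op},\|F^{-1}\|_{\rm op}\}.$$

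Thus $N\ge1$ and $N^{-d}\le J\le N^d$. The symbol $|\cdot|$ is the Frobenius norm, and $e(v)=\operatorname{sym}\nabla v$. The velocity gradient and the strain rate are

$$L=\dot FF^{-1},\qquad D=\operatorname{sym}L=\tfrac12F^{-\top}\dot{\mathsf C}F^{-1}.$$

We consider

$$\varrho_0\ddot y-\operatorname{div}\big(\varphi'(\nabla y)+\partial_{\dot F}\zeta(\nabla y,\nabla\dot y)\big)=f,\qquad
\zeta(F,\dot F)=\tfrac12\mathbb D(\mathsf C)\dot{\mathsf C}:\dot{\mathsf C}+J\,\Phi(|D|).\tag{2.1}$$

The first term of ζ is that of [KR]. Both terms depend only on $(\mathsf C,\dot{\mathsf C})$, so ζ is invariant under time-dependent rotations. We assume the following, for some constants $C,k\ge0$.

- **(A1)** $\varphi\in C^1(GL^+(d);[0,\infty))$ and $\varphi(RF)=\varphi(F)$ for $R\in SO(d)$. The derivative $\varphi'$ is locally Lipschitz, and $|\varphi'(F)|\le CN(F)^k$.
- **(A2)** $\mathbb D(\mathsf C)$ is a symmetric positive definite operator on symmetric matrices. It is locally Lipschitz in $\mathsf C$, and $|\mathbb D(F^\top F)|\le CN(F)^k$.
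- **(A3)** $\Phi\in C^2([0,\infty))$ is convex and not identically zero, $\Phi(0)=\Phi'(0)=0$, and $\Phi''(s)/\Phi'(s)\to\infty$ as $s\to\infty$.

Condition (A1) allows the usual compressible neo-Hookean and Ogden energies, as well as multiwell energies. An example for (A3) is $\Phi(s)=\exp((s-\Lambda)_+^3)-1$ with any Λ ≥ 0. The viscous stress is then exactly that of [KR] wherever |D| ≤ Λ.

The Cauchy stress is the symmetric matrix

$$\Sigma(F,D)=\Sigma_{\rm el}(F)+\mathbb A(F)D+S(D),$$

where

$$\Sigma_{\rm el}=J^{-1}\varphi'(F)F^\top,\qquad \mathbb A(F)D=4J^{-1}F\,\mathbb D(\mathsf C)[F^\top DF]\,F^\top,\qquad S(D)=\Phi'(|D|)\frac D{|D|}.$$

The map S is monotone and locally Lipschitz, and $J\,\mathbb AD:D=\mathbb D\dot{\mathsf C}:\dot{\mathsf C}$. After increasing k we have $|\Sigma_{\rm el}|+|\mathbb A|\le CN^k$.

**Theorem 1.** Assume (A1)–(A3). Let $T,\varrho_0>0$, $f\in L^2(Q)$, $u_0\in L^2(\Omega)$, and let $\Gamma_D\subset\partial\Omega$ be closed, possibly empty. Let $y_0\in W^{1,\infty}(\Omega;\mathbb R^d)$ be injective and locally bi-Lipschitz in Ω, with $\operatorname{ess\,inf}\det\nabla y_0>0$. Put $K=y_0(\Gamma_D)$. Then there is a map y with the following properties, where F = ∇y.

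**(i)** For every $q<\infty$, $y\in W^{1,q}(0,T;W^{1,q}(\Omega))$ and $N(F)\in L^\infty(0,T;L^q(\Omega))$. Moreover $J>0$ a.e., $J\Sigma(F,D)\in L^1(Q)$, $y(0)=y_0$, and $y(t)=y_0$ on $\Gamma_D$.

**(ii)** For every t, the map y(t) is a homeomorphism of Ω onto an open set disjoint from $y(t,\partial\Omega)$, and $\int_\Omega J(t)\,dx=|y(t,\Omega)|$.

**(iii)** Let $\psi\in C_c^\infty([0,T)\times\mathbb R^d;\mathbb R^d)$ vanish on $[0,T)\times K$, and put $z(t,x)=\psi(t,y(t,x))$. Then

$$\int_Q J\Sigma(F,D):\nabla\psi(t,y)-\varrho_0\,\dot y\cdot\dot z-f\cdot z=\int_\Omega\varrho_0u_0\cdot z(0).\tag{2.2}$$

**(iv)** For a.e. t,

$$\int_\Omega\Big(\frac{\varrho_0}2|\dot y(t)|^2+\varphi(F(t))\Big)+\int_0^t\!\!\int_\Omega\Big(\mathbb D\dot{\mathsf C}:\dot{\mathsf C}+JS(D):D\Big)\le\int_\Omega\Big(\frac{\varrho_0}2|u_0|^2+\varphi(\nabla y_0)\Big)+\int_0^t\!\!\int_\Omega f\cdot\dot y.$$

The first integrand in (2.2) equals $(\varphi'+\partial_{\dot F}\zeta):\nabla z$. The test functions need not vanish on the deformed boundary. Thus (2.2) is the weak form of (2.1) together with two conditions away from K: the traction vanishes off the contact set, and the tractions at a contact point sum to zero.

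**The second-grade model.** In the setting of [KR], $\varrho_0=0$, $\Phi=0$, and ∂Ω is smooth. In place of (A1)–(A2) we only need $\varphi\in C^1$ and $\mathbb D$ continuous. The energy contains $\mathscr H(\nabla^2y)$, where $\mathscr H\in C^1$ satisfies, for some p > d,

$$|\mathscr H'(G)|\le C(1+|G|^{p-1}),\qquad(\mathscr H'(G_1)-\mathscr H'(G_2))\cdot(G_1-G_2)\ge c|G_1-G_2|^p.$$

Let $y\in C_{\rm w}([0,T];W^{2,p})\cap H^1(0,T;H^1)$ satisfy $\min\det\nabla y>0$, the Ciarlet–Nečas condition, and $y=\mathrm{id}$ on $\Gamma_D$. Let n(t,x) be the inner unit normal of the deformed boundary, and let

$$\mathcal P=\{(t,x,x')\in[0,T]\times\overline\Omega^2:\ x\ne x',\ y(t,x)=y(t,x')\}.$$

This set is compact. For each of its elements, $x,x'\in\partial\Omega$, the point x′ is determined by (t,x), and $n(t,x')=-n(t,x)$; see [CGK1, §3] and [CGK2, §4].

We call y a *solution with normal contact force* if there is a finite measure π ≥ 0 on $\mathcal P$ such that

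$$\int_Q(\varphi'+\partial_{\dot F}\zeta):\nabla z+\mathscr H'(\nabla^2y)\cdot\nabla^2z-f\cdot z=\int_{\mathcal P}n(t,x)\cdot\big(z(t,x)-z(t,x')\big)\,d\pi\tag{2.3}$$

for all $z\in C_c^\infty((0,T);W^{2,p})$ vanishing on $\Gamma_D$. This is a normal contact force obeying action–reaction, written in terms of contact pairs. Under the hypotheses of [KR], such solutions exist by [CGK1, §4].

**Theorem 2.** Let d = 2 and p > 2, or d = 3 and p > 6. Let $f\in L^2(Q)$. Every solution with normal contact force belongs to $C([0,T];W^{2,p})$ and satisfies, for every $t\in[0,T]$,

$$\Big[\int_\Omega\varphi(\nabla y)+\mathscr H(\nabla^2y)\Big]_0^t+\int_0^t\!\!\int_\Omega2\zeta(\nabla y,\nabla\dot y)=\int_0^t\!\!\int_\Omega f\cdot\dot y.$$

Sections 3–7 prove Theorem 1, and Section 8 proves Theorem 2.

We use the following elementary consequences of (A3). For all κ and all q ≥ 1, as s → ∞,

$$e^{-\kappa s}\Phi(s)\to\infty,\qquad\frac{\Phi'(2s)}{\Phi'(s)}\to\infty,\qquad\frac{\Phi(2s)}{\Phi(s)}\to\infty,\tag{2.4}$$

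and $s\mapsto\Phi(s^{1/q})$ is convex for large s. The conjugate $\Phi^*$ is superlinear, and

$$\Phi(|D|)+\Phi^*(|S(D)|)=S(D):D.$$

## 3. Three kinematic lemmas

**Lemma 3.** Let $F:[0,T]\to GL^+(d)$ solve $\dot F=LF$ with $L\in L^1(0,T)$. Given an integrable function a ≥ 0 and a number ℓ ≥ 1, put

$$b=(|D|-a)_+,\qquad M=N(F(0))\,e^{\int_0^Ta},\qquad\kappa=T(\ell+d).$$

Then

$$N(F(t))^\ell\le M^\ell+T^{-1}M^{\ell+d}\int_0^tJ\,(e^{\kappa b}-1)\,ds.$$

*Proof.* Put $\beta=\int_0^tb$. For each vector ξ we have $\frac d{ds}|F\xi|^2=2DF\xi\cdot F\xi$. Hence, for s ≤ t,

$$N(F(s))\le Me^\beta,\qquad J(s)\ge M^{-d}e^{-d\beta}.$$

Jensen's inequality on (0,T), applied to $b\,1_{(0,t)}$, gives

$$\int_0^tJ(e^{\kappa b}-1)\ge TM^{-d}e^{-d\beta}\big(e^{(\ell+d)\beta}-1\big)\ge TM^{-d}(e^{\ell\beta}-1).$$

Combine this with $N(F(t))^\ell\le M^\ell e^{\ell\beta}$. ∎

Call a family of Lipschitz maps $y:\overline\Omega\to\mathbb R^d$ *tame* if each map is injective and locally bi-Lipschitz in Ω with J > 0 a.e., and if N(∇y) is uniformly bounded in $L^q(\Omega)$ for every $q<\infty$. Constants in the next two lemmas are uniform over a tame family. Put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$.

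**Lemma 4.** For each α ∈ (0,1), the maps of a tame family satisfy

$$|y(x)-y(x')|\le C|x-x'|^\alpha,\qquad y(B(x,r))\supset B\big(y(x),cr^{1/\alpha}\big)\quad\text{for }r<\delta(x).$$

*Proof.* Choose q with $1-d/q=\alpha$. The first claim is Morrey's inequality.

For the second, let B(y(x),R) be the largest ball about y(x) in the open set y(B(x,r)). Its boundary meets $y(\partial B(x,r))$. We have $\int_{y(\Omega)}|\nabla y^{-1}|^q\le C\int_\Omega N^{q+d}\le C$. Morrey's inequality for $y^{-1}$ on this ball therefore gives $r\le CR^\alpha$. ∎

The next lemma replaces the Neff–Pompe inequality, which requires a continuous coefficient ∇y.

**Lemma 5 (Korn inequality).** For every $p\in[2,\infty)$ there is $q<\infty$ such that, for y in a tame family and $v\in C^1(\mathbb R^d;\mathbb R^d)$,

$$\|v\circ y\|_{W^{1,p}(\Omega)}+\|(\nabla v)\circ y\|_{L^p(\Omega)}\le C\big(\|e(v)\|_{L^q(y(\Omega))}+\|v\circ y\|_{L^2(\Omega)}\big).$$

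*Proof.* Put $\eta=1/(4p)$, and choose $q\ge2p$ with $2d(1+\eta)/q\le\eta$. Write $L=(\nabla v)\circ y$ and $\mathcal E=\|e(v)\|_{L^q(y(\Omega))}$.

*Local estimate.* Let $r(x)=c_1\delta(x)^{1+\eta}$ and $U_x=B(x,r(x))$. For small $c_1$, the function r is ½-Lipschitz and $r\le\delta/2$. Apply Lemma 4 with $\alpha=(1+\eta)^{-1/2}$. After decreasing $c_1$, it gives

$$y(U_x)\subset B_x:=B\big(y(x),c(\delta(x)/2)^{1/\alpha}\big)\subset y(\Omega).$$

Korn's inequality on balls is scale invariant. It provides a matrix $A_x$ with $\|\nabla v-A_x\|_{L^q(B_x)}\le C\mathcal E$. Change variables and use Cauchy–Schwarz with $\int_\Omega J^{-1}\le C$. This gives $\|L-A_x\|_{L^{q/2}(U_x)}\le C\mathcal E$, and hence

$$\Big(\frac1{|U_x|}\int_{U_x}|L-A_x|^p\Big)^{1/p}\le C\delta(x)^{-\eta}\mathcal E.\tag{3.1}$$

*Chaining.* Fix $x_*\in\Omega$. Since Ω is Lipschitz, each x is joined to $x_*$ by a unit-speed curve γ with $\delta(\gamma(s))\ge c(\delta(x)+s)$. Starting at x, choose points $x_j$ on γ at successive arc distances $r(x_j)/2$, with a possibly shorter last step ending at $x_*$. Their number is at most

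$$C\Big(1+\int\frac{ds}{r(\gamma(s))}\Big)\le C\delta(x)^{-\eta}.$$

Consecutive balls $U_{x_j}$ have comparable radii and overlap in a fixed proportion of their volume. By (3.1), $|A_{x_j}-A_{x_{j+1}}|\le C\delta(x)^{-\eta}\mathcal E$. Therefore

$$\frac1{|U_x|}\int_{U_x}|L-A_{x_*}|^p\le C\delta(x)^{-2\eta p}\mathcal E^p=C\delta(x)^{-1/2}\mathcal E^p.$$

Integrate over x ∈ Ω. The right side is integrable. Since r is ½-Lipschitz, Fubini's theorem bounds the integral of the left side below by $c\int_\Omega|L-A_{x_*}|^p$.

Finally, $v(\xi)-A_{x_*}\xi$ has oscillation at most $C\mathcal E$ on $B_{x_*}$, a ball of fixed radius. Thus

$$|A_{x_*}|\le C\big(\mathcal E+\|v\|_{L^1(B_{x_*})}\big)\le C\big(\mathcal E+\|v\circ y\|_{L^2}\big).$$

This bounds L for every p. The bound for v∘y follows from $\nabla(v\circ y)=L\nabla y$, the bound for L with exponent 2p, and the Hölder and Poincaré inequalities. ∎

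## 4. Approximate solutions

Fix an integer $m>d/2+2$, and let

$$H=\{\psi\in H^m(\mathbb R^d;\mathbb R^d):\psi=0\text{ on }K\}\subset C_b^2.$$

For ε ∈ (0,1), let $f_\varepsilon(t)$ be the average of f, extended by zero, over (t,t+ε). Then $f_\varepsilon\in C([0,T];L^2)$, $f_\varepsilon\to f$ in $L^2(Q)$, and $\|f_\varepsilon(t)\|_{L^2}\le C\varepsilon^{-1/2}$.

We seek y, u and v(t) ∈ H such that

$$\dot y=v\circ y,\qquad\varepsilon\dot u=v\circ y-u,\qquad(y,u)(0)=(y_0,u_0),\tag{4.1}$$

and, for all t and all ψ ∈ H,

$$\varepsilon(v,\psi)_{H^m}+\int_\Omega\varrho_0\dot u\cdot\psi(y)+J\Sigma\big(\nabla y,e(v)\circ y\big):\nabla\psi(y)=\int_\Omega f_\varepsilon\cdot\psi(y).\tag{4.2}$$

**Existence.** Let $\mathcal U$ be the open subset of $W^{1,\infty}(\Omega;\mathbb R^d)$ on which $\operatorname{ess\,inf}J>0$. Fix $(t,y,u)\in[0,T]\times\mathcal U\times L^2$, and substitute $\dot u=(v\circ y-u)/\varepsilon$ in (4.2).

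The resulting operator $H\to H^*$ is continuous and strongly monotone with constant ε. Hence (4.2) has a unique solution v = v(t,y,u), which is locally bounded. Since $H\subset C_b^2$, the operator is locally Lipschitz in (y,u), uniformly for bounded v. By strong monotonicity, v is locally Lipschitz in (y,u) and continuous in t.

Thus (4.1) is an ordinary differential equation in $\mathcal U\times L^2$, and Picard's theorem gives a local solution. Test (4.2) with v and use $\dot y=u+\varepsilon\dot u$:

$$\frac d{dt}\int_\Omega\Big(\frac{\varrho_0}2|u|^2+\varphi(F)\Big)+\varepsilon\varrho_0\|\dot u\|_{L^2}^2+\varepsilon\|v\|_{H^m}^2+\int_\Omega J(\mathbb AD+S(D)):D=\int_\Omega f_\varepsilon\cdot\dot y.\tag{4.3}$$

By the Young and Gronwall inequalities,

$$\|u\|_{L^\infty L^2}^2+\varepsilon\|\dot u\|_{L^2L^2}^2+\varepsilon\|v\|_{L^2H^m}^2+\iint JS(D):D\le C.\tag{4.4}$$

For fixed ε this bounds $\int\|\nabla v\|_\infty\,dt$, and hence $\|N(F)\|_\infty$. So (y,u) has a limit in $\mathcal U\times L^2$ at the end of its existence interval, and the solution extends to [0,T].

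The map y(t) is $y_0$ followed by the flow of v. This flow is a $C^1$ diffeomorphism of ℝᵈ fixing K.

**Uniform bounds.** From now on, constants are independent of ε. Apply Lemma 3 with a constant a so large that $e^{\kappa(s-a)_+}-1\le\Phi(s)$ for all s. Integrating over Ω and using (4.4), we obtain

$$\int_\Omega\sup_tN(F)^\ell\le C_\ell,\qquad\int_Qe^{\lambda|D|}\le C_\lambda\qquad\text{for all }\ell,\lambda<\infty.\tag{4.5}$$

The second bound follows from the first, (2.4), (4.4), and Cauchy–Schwarz with the weight J. In particular, the maps y(t), for all t and ε, form a tame family.

Test (4.2) with v once more. Since $|\Sigma_{\rm el}:D|\le|\Sigma_{\rm el}|^2+S(D):D+C$, we get

$$\int_\Omega(\dot y-u)\cdot\dot y\le C\varepsilon+C\varepsilon\|f_\varepsilon(t)\|_{L^2}\|\dot y\|_{L^2}.$$

Together with (4.4), (4.5) and Lemma 5, this gives, for every $q<\infty$,

$$\|\dot y\|_{L^\infty L^2}+\|\dot y\|_{L^qW^{1,q}}+\|L\|_{L^q(Q)}\le C_q,\qquad\|\dot y-u\|_{L^2(Q)}\le C\sqrt\varepsilon.\tag{4.6}$$

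**Lemma 6.** Put $\tau=J\Sigma(F,D)$. The families $|\tau|$ and $|\tau||\dot y|$ are uniformly integrable on Q.

*Proof.* The part $J(\Sigma_{\rm el}+\mathbb AD)$ is bounded in every $L^q(Q)$, so only JS(D) matters. The first claim follows from

$$J|S(D)|\le J\Phi'(R)+R^{-1}JS(D):D\qquad\text{for all }R>0.$$

For the second, take q from Lemma 5 with p = 2d. Let $\mathcal E(t)$ be the normalized $L^q$ norm of e(v(t)) on y(t,Ω). The volume of this set is bounded above and away from zero. Lemma 5, Ehrling's inequality and (4.6) give, for each λ > 0,

$$\lambda\|\dot y(t)\|_\infty\le\tfrac12\mathcal E(t)+C_\lambda.$$

Since $\Phi(s^{1/q})$ is eventually convex, Jensen's inequality gives $\Phi(\mathcal E(t))\le C+C\int_\Omega J\Phi(|D|)$. Hence

$$\int_QJ\,\Phi(\lambda|\dot y|)\le C\int_0^T\Phi(\lambda\|\dot y\|_\infty)\,dt\le C_\lambda.\tag{4.7}$$

Use this with 2λ and recall that $\Phi(2s)/\Phi(s)\to\infty$. It follows that $J\Phi(\lambda|\dot y|)$ is uniformly integrable for each λ. Now

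$$J|S(D)||\dot y|\le\lambda^{-1}J\Phi^*(|S(D)|)+\lambda^{-1}J\Phi(\lambda|\dot y|).$$

The first term on the right has integral at most C/λ, and λ is arbitrary. ∎

## 5. The weak limit

Take $\varepsilon_n\to0$ and index the approximations by n. We pass to subsequences without comment. Then $y_n\to y$ uniformly on $\overline Q$ and weakly in each $W^{1,q}(0,T;W^{1,q})$. Also $\tau_n\rightharpoonup\bar\tau$ in $L^1(Q)$.

**Injectivity.** For each t, weak continuity of determinants gives $J_n(t)\rightharpoonup J(t)$ in every $L^q(\Omega)$. By convexity and (4.5), J(t) > 0 a.e. and $\int_\Omega J(t)^{-q}\le C_q$. Thus $N(F)\in L^\infty L^q$ and $L=\dot FF^{-1}\in L^q(Q)$ for all $q<\infty$.

Lemma 4 with α = ½ gives

$$|y_n(t,x')-y_n(t,x)|\ge cr^2\qquad\text{if }r<\delta(x),\ x'\in\overline\Omega,\ |x'-x|>r.$$

This passes to the limit. Invariance of domain and the area formula for $W^{1,q}$ maps with q > d now give (ii).

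**Strong convergence of velocities.** Fix $\psi\in C_c^\infty(\mathbb R^d\setminus K;\mathbb R^d)$. By (4.2), (4.4), (4.6) and Lemma 6, the functions $t\mapsto\int_\Omega u_n\cdot\psi(y_n)$ are bounded in $W^{1,1}(0,T)$. They differ from $\int_\Omega\dot y_n\cdot\psi(y)$ by o(1) in $L^2(0,T)$. Hence, for a.e. t and a countable uniformly dense set of such ψ,

$$\int_\Omega\dot y_n(t)\cdot\psi(y(t))\to\int_\Omega\dot y(t)\cdot\psi(y(t)).$$

By (ii) and $K\subset y(t,\partial\Omega)$, the functions ψ∘y(t) are dense in $L^2(\Omega)$. So $\dot y_n(t)\rightharpoonup\dot y(t)$ in $L^2(\Omega)$ for a.e. t. Dominated convergence gives strong convergence in $L^2(0,T;H^{-1})$. Ehrling's inequality and (4.6) then give

$$\dot y_n\to\dot y\ \text{ in }L^2(0,T;C(\overline\Omega)),\qquad u_n\to\dot y\ \text{ in }L^2(Q).\tag{5.1}$$

Integrate (4.2) by parts in time and pass to the limit. The $H^m$ term is $O(\sqrt{\varepsilon_n})$. We obtain (2.2) with $\bar\tau$ in place of JΣ(F,D). It remains to identify $\bar\tau$.

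**Eulerian variables.** Put $Y_n(t,x)=(t,y_n(t,x))$, and define Y likewise. The map Y is a homeomorphism of Q onto an open set $\mathcal O$. By Lemma 4 and uniform convergence, each compact $Z\subset\mathcal O$ lies in $Y_n(Q)$ for large n, and $Y_n^{-1}\to Y^{-1}$ uniformly on Z. We use two transfer rules.

- **(T1)** If $a_n\to a$ in measure on Q, then $a_n\circ Y_n^{-1}\to a\circ Y^{-1}$ in measure on Z. To see this, approximate a in measure by continuous functions and use $|Y_n(E)|+|Y(E)|\le C|E|^{1/2}$.
- **(T2)** If $J_na_n\rightharpoonup\bar a$ in $L^1(Q)$ and $a_n\circ Y_n^{-1}\rightharpoonup a$ in $L^1_{\rm loc}(\mathcal O)$, then $\bar a=J\,a\circ Y$. To see this, test with $\chi\circ Y_n$ for $\chi\in C_c(\mathcal O)$ and change variables.

Define

$$v=\dot y\circ Y^{-1},\qquad\rho=(\varrho_0/J)\circ Y^{-1},\qquad g=(f/J)\circ Y^{-1}.$$

Then $v,\rho\in L^q(\mathcal O)$ for all $q<\infty$, and $g\in L^{3/2}(\mathcal O)$. By (T1) and (4.6), $v_n\to v$ and $\nabla v_n\rightharpoonup\nabla v$ in every $L^q_{\rm loc}(\mathcal O)$.

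For a.e. t, both v(t) and y(t) are differentiable a.e., and preimages of null sets under y(t) are null. Hence $L=(\nabla v)\circ Y$. By (T2) and $J_n\rightharpoonup J$,

$$J_n(D_n-D)\rightharpoonup0\quad\text{in }L^2(Q).\tag{5.2}$$

Let $\bar S$ and $\bar\Sigma$ be the weak $L^1_{\rm loc}(\mathcal O)$ limits of $S(e(v_n))$ and $\Sigma(F_n,D_n)\circ Y_n^{-1}$. Both are symmetric. We have $\bar\tau=J\,\bar\Sigma\circ Y$ and $\bar\Sigma-\bar S\in L^q_{\rm loc}$ for all $q<\infty$. Lower semicontinuity, (4.4) and (4.7) give

$$\Phi^*(|\bar S|),\ \ \Phi(|e(v)|),\ \ \Phi(|v|)\ \in L^1_{\rm loc}(\mathcal O).\tag{5.3}$$

In particular $\bar\tau:D\in L^1_{\rm loc}(Q)$. In the sense of distributions on $\mathcal O$,

$$\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad\partial_t(\rho v)+\operatorname{div}(\rho v\otimes v-\bar\Sigma)=g.\tag{5.4}$$

The first equation is the identity $\int_Q\partial_t(\chi\circ Y)=0$. The second is (2.2) with $\bar\tau$.

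## 6. A local power inequality

**Proposition 7.** For every compact E ⊂ Q,

$$\limsup_n\int_E\tau_n:D_n\le\int_E\bar\tau:D.$$

*Proof.* We first show that, for $0\le\chi\in C_c^\infty(\mathcal O)$ and $\chi_n=\chi\circ Y_n$,

$$\limsup_n\int_Q\chi_n\,\tau_n:D_n\le\int_{\mathcal O}\chi\,\bar\Sigma:e(v).\tag{6.1}$$

By a partition of unity, we may assume that χ is supported in a cylinder $I\times B\Subset\mathcal O$, with B a ball.

*Step 1: the approximations.* Test (4.2) with $\chi v_n$, and use $\dot u_n\cdot\dot y_n\ge\frac12\partial_t|u_n|^2$. This gives

$$\int_Q\chi_n\tau_n:D_n\le\int_Q\Big(\frac{\varrho_0}2|u_n|^2\dot\chi_n+\chi_nf_{\varepsilon_n}\cdot\dot y_n-\tau_n:\dot y_n\otimes\nabla\chi(Y_n)\Big)-\varepsilon_n\int_I(v_n,\chi v_n)_{H^m}.$$

By Leibniz' rule and interpolation, for every η > 0,

$$(v_n,\chi v_n)_{H^m}\ge-C\|v_n\|_{H^m(B)}\|v_n\|_{H^{m-1}(B)}\ge-\eta\|v_n\|_{H^m}^2-C_\eta\|v_n\|_{L^2(B)}^2.$$

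The functions $v_n$ are bounded in $L^2(I\times B)$. By (4.4), the term $-\varepsilon_n\int_I(v_n,\chi v_n)_{H^m}$ therefore has nonpositive upper limit.

The kinetic term converges, because $|u_n|^2\to|\dot y|^2$ in $L^2L^1$ and $\dot\chi_n$ converges in $L^2L^\infty$. The term containing $\tau_n$ converges by Lemma 6, (5.1) and Egorov's theorem. So the left side of (6.1) is at most

$$\mathcal I:=\int_{\mathcal O}\tfrac12\rho|v|^2(\partial_t\chi+v\cdot\nabla\chi)+\chi\,g\cdot v-\bar\Sigma:v\otimes\nabla\chi.$$

*Step 2: the limit.* Put w = χv. By (5.3), $\Phi(c|e(w)|)\in L^1$ for some c > 0. For any probability measure ω on $\mathbb R^{1+d}$ supported near zero, the Young and Jensen inequalities give

$$c\,|\bar S|\,|\omega*e(w)|\le\Phi^*(|\bar S|)+\omega*\Phi(c|e(w)|).$$

Thus the products $\bar\Sigma:e(\omega*w)$ are uniformly integrable, uniformly in ω. By Vitali's theorem we may remove mollifications and time averages in the stress term. All other terms below are handled by Hölder's inequality.

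For a function z, write $z_h(t)=h^{-1}\int_{t-h}^tz$ and $z^+(t)=z(t+h)$. After mollification, we can test the equations (5.4) with $(\chi|v|^2/2)_h$ and $w_h$, respectively:

$$\int\frac{\rho^+-\rho}h\,\frac{\chi|v|^2}2=\int\rho v\cdot\nabla\Big(\frac{\chi|v|^2}2\Big)_h,$$

$$\int\frac{\rho^+v^+-\rho v}h\cdot w=\int(\rho v\otimes v-\bar\Sigma):e(w_h)+g\cdot w_h.$$

Pointwise,

$$(\rho^+v^+-\rho v)\cdot v=\tfrac12\big(\rho^+|v^+|^2-\rho|v|^2\big)+\tfrac12(\rho^+-\rho)|v|^2-\tfrac12\rho^+|v^+-v|^2.$$

Drop the last term, which is nonpositive, and let h ↓ 0. We obtain

$$\int(\rho v\otimes v-\bar\Sigma):e(w)+g\cdot w\le\int-\tfrac12\rho|v|^2\partial_t\chi+\rho v\cdot\nabla\frac{\chi|v|^2}2.$$

Expanding w = χv turns this into $\mathcal I\le\int\chi\,\bar\Sigma:e(v)$. This proves (6.1).

*Step 3: compact sets.* Choose 0 ≤ χ ≤ 1 equal to 1 near Y(E). Then $\chi_n\ge1_E$ for large n. The negative parts of $\tau_n:D_n$ are at most $J_n|\Sigma_{\rm el}(F_n)||D_n|$, so they are bounded in $L^2(Q)$. Hence

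$$\int_E\tau_n:D_n\le\int_Q\chi_n\tau_n:D_n+C\|\chi_n-1_E\|_{L^2}.$$

Let n → ∞, and then let $\chi\downarrow1_{Y(E)}$. ∎

## 7. Strong convergence and proof of Theorem 1

We run a Gronwall argument at each material point. Its coefficients may depend on x without any bound, which is why we do not need ∇y to be bounded.

Put ℓ = 2k + d and κ = T(ℓ + d). By (2.4), choose $s_1\ge1$ such that

$$\Phi'(s/2)\le\tfrac12\Phi'(s),\qquad\tfrac14s\Phi'(s)\ge4s^2+e^{\kappa s}\qquad\text{for }s\ge s_1.\tag{7.1}$$

Using the strain rate D of the *limit*, define

$$a=2|D|+s_1,\qquad b_n=(|D_n|-a)_+,\qquad M(x)=N(\nabla y_0(x))\exp\int_0^Ta(t,x)\,dt.$$

For a.e. x, the paths $F(\cdot,x)$ and $F_n(\cdot,x)$ are absolutely continuous and start at $\nabla y_0(x)$. Also $L(\cdot,x)\in L^2(0,T)$, and N(F) ≤ M by Lemma 3. Set

$$\theta_n=\min\{1,\,2M|F_n-F|\},\qquad\Theta_n=N(F_n)^\ell\,\theta_n^2,$$

$$V_n=J_n\big(|D_n-D|^2+e^{\kappa b_n}-1\big),\qquad W_n=J_n\big(|L_n-L|^2+e^{\kappa b_n}-1\big).$$

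Note that $N(F_n)\le2M$ wherever $\theta_n<1$. By (4.5) and (4.6), the sequences $\Theta_n,V_n,W_n$ are bounded in $L^2(Q)$. Let Θ, V, W ≥ 0 be their weak limits.

Below, $G,G_1,G_2\ge1$ denote measurable functions of x alone. They are finite a.e. and independent of n, and G may change from line to line.

**Step 1: $\Theta(t,x)\le G\int_0^tW(s,x)\,ds$.**

We have $\partial_t(F_n-F)=L(F_n-F)+(L_n-L)F_n$. Also $\dot\theta_n=0$ a.e. on $\{\theta_n=1\}$. Therefore

$$\dot\theta_n\le|L|\theta_n+4M^2|L_n-L|\,1_{\{\theta_n<1\}},\qquad\theta_n(0)=0.$$

On $\{\theta_n<1\}$ we have $J_n\ge(2M)^{-d}$. The Gronwall and Cauchy–Schwarz inequalities give $\theta_n^2\le G\int_0^tW_n$.

Lemma 3, applied to $F_n$ with the above a, gives $N(F_n)^\ell\le G\big(1+\int_0^tW_n\big)$. Multiply by $\theta_n^2\le1$ to get

$$\Theta_n\le G\theta_n^2+G\int_0^tW_n\le G\int_0^tW_n.$$

Now pass to weak limits on the sets where G is bounded.

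**Step 2: $V\le Ga^2\Theta$.**

Define

$$\mathcal D_n=J_n\big(\Sigma(F_n,D_n)-\Sigma(F_n,D)\big):(D_n-D).$$

Both $\mathbb A$ and S contribute nonnegative terms to $\mathcal D_n$. We distinguish three cases.

- Suppose $|D_n|>a$. Then $|D|\le|D_n|/2$, and by (7.1),
$$(S(D_n)-S(D)):(D_n-D)\ge\big(\Phi'(|D_n|)-\Phi'(|D|)\big)\big(|D_n|-|D|\big)\ge\tfrac14|D_n|\Phi'(|D_n|).$$
A second use of (7.1) gives $V_n\le\mathcal D_n$.
- Suppose $|D_n|\le a$ and $\theta_n<1$. Then $b_n=0$, and $\mathbb A$ is uniformly positive definite on the compact set $\{N\le2M\}$. So $V_n\le G_1\mathcal D_n$.
- Suppose $|D_n|\le a$ and $\theta_n=1$. Then $V_n\le4a^2J_n\le4a^2\Theta_n$.

In all cases,

$$V_n\le G_1\mathcal D_n+4a^2\Theta_n.\tag{7.2}$$

Since S does not depend on F, we also have

$$|\Sigma(F_n,D)-\Sigma(F,D)|\le G\,a\,N(F_n)^k\,\theta_n.\tag{7.3}$$

For $\theta_n<1$, this is the Lipschitz continuity of $\Sigma_{\rm el}$ and $\mathbb A$ on $\{N\le2M\}$. For $\theta_n=1$, it follows from their growth bound.

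Put $R_n=\big(\tau_n-J_n\Sigma(F,D)\big):(D_n-D)$. By (7.3), Young's inequality and $J_n\le N(F_n)^d$,

$$G_1\mathcal D_n\le G_1R_n+\tfrac12V_n+Ga^2\Theta_n.$$

Inserting this in (7.2) gives

$$\frac{V_n-G_2a^2\Theta_n}{2G_1}\le R_n.$$

Let E ⊂ Q be any compact set on which $a,M,G_1,G_2$ are bounded. Then D and Σ(F,D) are bounded on E. Proposition 7, the convergence $\tau_n\rightharpoonup\bar\tau$, and (5.2) give $\limsup_n\int_ER_n\le0$. Hence

$$\int_E\frac{V-G_2a^2\Theta}{2G_1}\le0.$$

By inner regularity of Lebesgue measure, $V\le G_2a^2\Theta$ a.e.

**Step 3: $W\le2V$.**

Let $\chi\in C_c^\infty(\mathcal O)$. Apply the inequality $\int|\nabla w|^2\le2\int|e(w)|^2$ to the compactly supported field $w=\chi(v_n-v)$. Since $v_n\to v$ in $L^2_{\rm loc}$, we obtain

$$\limsup_n\int_{\mathcal O}\chi^2\big(|\nabla v_n-\nabla v|^2-2|e(v_n)-e(v)|^2\big)\le0.$$

The sequence $L\circ Y_n^{-1}$ is bounded in $L^4_{\rm loc}$. By (T1), it converges to ∇v in $L^2_{\rm loc}$. We may therefore replace ∇v and e(v) by $L\circ Y_n^{-1}$ and $D\circ Y_n^{-1}$. Changing variables and using $e^{\kappa b_n}\ge1$ gives

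$$\int_Q(\chi\circ Y)^2(W-2V)\le0.$$

Since χ is arbitrary, W ≤ 2V.

**Conclusion.** The three steps show that

$$W(t,x)\le G(x)\,a(t,x)^2\int_0^tW(s,x)\,ds\qquad\text{a.e. in }Q.$$

For a.e. x, both $a(\cdot,x)^2$ and $W(\cdot,x)$ are integrable. Gronwall's lemma gives W = 0, and then Θ = 0.

The sequences $W_n$ and $\Theta_n$ are nonnegative, so they tend to zero in $L^1(Q)$. By (4.5), it follows that $F_n\to F$ and $L_n\to L$ in measure, and a.e. along a subsequence. Lemma 6 and Vitali's theorem give

$$\bar\tau=J\Sigma(F,D).$$

This completes (i) and (iii). To obtain (iv), integrate (4.3), drop the two nonnegative ε-terms, and use (5.1) and Fatou's lemma. ∎

**Remark.** Suppose that Φ vanishes on [0,Λ] with Λ ≥ 1. Suppose also that the coercivity conditions of [KR] hold: $\varphi\ge c(|F|^s+J^{-q})$ and $\mathbb D\ge c$. Then $\varphi\ge cN^\gamma$ for some γ > 0. Since $|D|\le\frac12N^2|\dot{\mathsf C}|$, property (iv) and the Gronwall and Chebyshev inequalities give

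$$|\{|D|>\Lambda\}|\le C(\Lambda^{-\gamma/4}+\Lambda^{-1}),$$

with C independent of Φ and Λ. For large Λ, the added viscosity therefore acts only on a small subset of Q.

## 8. Proof of Theorem 2

Put α = 1 − d/p. The maps y(t) are bounded in $C^{1,\alpha}(\overline\Omega)$, and $y\in C([0,T];C^1(\overline\Omega))$.

**Step 1: the contact force is square integrable in time.** No contact pair has both points in $\overline{\Gamma_D}$, because y is the identity there. Since $\mathcal P$ is compact, there is a smooth χ ≥ 0 that vanishes near $\overline{\Gamma_D}$ and satisfies χ(x) + χ(x′) ≥ 1 on $\mathcal P$. Choose a smooth field Z with Z·n ≥ 1 on [0,T]×∂Ω.

Test (2.3) with η(t)χZ, where $0\le\eta\in C_c^\infty(0,T)$. This gives $\int\eta\,d\pi\le C\|\eta\|_{L^2}$. Hence $\pi=\pi_t\,dt$ on (0,T), and the total mass μ(t) of $\pi_t$ belongs to $L^2(0,T)$. By separability, for a.e. t the equation holds at time t for all $z\in W^{2,p}$ vanishing on $\Gamma_D$.

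**Step 2: a bound on the work of the contact force.** Let $(t,x,x')\in\mathcal P$, $s\in[0,T]$, and w = y(s) − y(t). By the inverse function theorem, with uniform constants r and C,

$$y(s,\Omega)\supset\{y(s,x)+\xi:\ |\xi|<r,\ n(s,x)\cdot\xi>C|\xi|^{1+\alpha}\}.$$

The point $y(s,x')=y(s,x)+w(x')-w(x)$ does not belong to y(s,Ω). Therefore

$$n(s,x)\cdot(w(x')-w(x))\le C\|w\|_\infty^{1+\alpha}.$$

If $|w(x')-w(x)|\ge r$, this holds trivially after increasing C.

By the $C^{1,\alpha}$ bound and interpolation, for every $q<\infty$,

$$|n(s,x)-n(t,x)|\le C\|\nabla w\|_\infty\le C\|w\|_\infty^{\frac\alpha{1+\alpha}},\qquad\|w\|_\infty\le C\|w\|_{L^q}^{\frac{1+\alpha}{1+\alpha+d/q}}.$$

Choose q with $H^1\subset L^q$ and d/q < α. For d = 2, take q large. For d = 3, take q = 6; this uses p > 6. We obtain

$$n(t,x)\cdot(w(x)-w(x'))\ge-C\|w\|_{H^1}^{\nu},\qquad\nu=\frac{1+2\alpha}{1+\alpha+d/q}>1.$$

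**Step 3: the chain rule.** Put

$$h(t)=\int_\Omega\mathscr H(\nabla^2y(t)),\qquad\langle\mathcal L(t),z\rangle=\int_\Omega f\cdot z-(\varphi'+\partial_{\dot F}\zeta):\nabla z.$$

Then $\mathcal L\in L^2(0,T;(H^1)^*)$. Convexity of $\mathscr H$ and Steps 1–2 give, for a.e. t and every s,

$$h(s)-h(t)\ge\langle\mathcal L(t),y(s)-y(t)\rangle-C\mu(t)\|y(s)-y(t)\|_{H^1}^\nu.\tag{8.1}$$

Take s = t ± ε, divide by ε, and integrate against a nonnegative test function in t. The contribution of the last term is at most

$$C\varepsilon^{(\nu-1)/2}\|\mu\|_{L^2}\|\dot y\|_{L^2H^1}^\nu\to0.$$

The two signs together show that $h'=\langle\mathcal L,\dot y\rangle$ in distributions. So h agrees a.e. with an absolutely continuous function $\tilde h$ on [0,T].

Weak lower semicontinuity gives $h(s)\le\tilde h(s)$ for every s. For the reverse inequality, average (8.1) over t in an interval $I_\varepsilon\subset[0,T]$ of length ε containing s. The averaged right side is bounded in absolute value by $C\|\dot y\|_{L^2(I_\varepsilon;H^1)}$, which tends to zero. Thus $h=\tilde h$ everywhere.

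Since ∇y takes values in a compact subset of GL⁺(d), we have $\frac d{dt}\int_\Omega\varphi(\nabla y)=\int_\Omega\varphi':\nabla\dot y$. Also $\partial_{\dot F}\zeta:\dot F=2\zeta$. This proves the energy equality.

Finally, the monotonicity assumption on $\mathscr H'$ gives

$$c\|\nabla^2w\|_{L^p}^p\le h(s)-h(t)-\int_\Omega\mathscr H'(\nabla^2y(t))\cdot\nabla^2w.$$

The right side tends to zero as s → t, by continuity of h and weak continuity of y. Hence $y\in C([0,T];W^{2,p})$. ∎

## References

- **[Ba]** J. M. Ball, Some open problems in elasticity, in *Geometry, Mechanics, and Dynamics*, Springer, 2002.
- **[BKK]** B. Benešová, M. Kampschulte, M. Kružík, On the passage from nonlinear to linearized viscoelastodynamics, arXiv:2603.02988 (2026).
- **[BKS]** B. Benešová, M. Kampschulte, S. Schwarzacher, A variational approach to hyperbolic evolutions and fluid-structure interactions, *J. Eur. Math. Soc.* 26 (2024).
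- **[CGK1]** A. Češík, G. Gravina, M. Kampschulte, Inertial evolution of non-linear viscoelastic solids in the face of (self-)collision, *Calc. Var. PDE* 63 (2024); arXiv:2212.00705.
- **[CGK2]** A. Češík, G. Gravina, M. Kampschulte, Inertial (self-)collisions of viscoelastic solids with Lipschitz boundaries, arXiv:2312.00431.
- **[De]** S. Demoulini, Weak solutions for a class of nonlinear systems of viscoelasticity, *Arch. Ration. Mech. Anal.* 155 (2000).
- **[FD]** G. Friesecke, G. Dolzmann, Implicit time discretization and global existence for a quasi-linear evolution equation with nonconvex energy, *SIAM J. Math. Anal.* 28 (1997).
- **[FMR]** J. Frehse, J. Málek, M. Růžička, Large data existence result for unsteady flows of inhomogeneous shear-thickening heat-conducting incompressible fluids, *Comm. PDE* 35 (2010).
- **[HK]** T. J. Healey, S. Krömer, Injective weak solutions in second-gradient nonlinear elasticity, *ESAIM Control Optim. Calc. Var.* 15 (2009).
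- **[KR]** S. Krömer, T. Roubíček, Quasistatic viscoelasticity with self-contact at large strains, *J. Elasticity* 142 (2020); arXiv:1904.02423.
- **[LeM]** M. Lewicka, P. B. Mucha, A local existence result for a system of viscoelasticity with physical viscosity, *Evol. Equ. Control Theory* 2 (2013).
- **[LiM]** P.-L. Lions, N. Masmoudi, Global solutions for some Oldroyd models of non-Newtonian flows, *Chinese Ann. Math. B* 21 (2000).
- **[Ma]** A. E. Mamontov, Global solvability of the multidimensional Navier–Stokes equations of a compressible fluid with nonlinear viscosity I, II, *Siberian Math. J.* 40 (1999).
- **[MOS]** A. Mielke, C. Ortner, Y. Şengül, An approach to nonlinear viscoelasticity via metric gradient flows, *SIAM J. Math. Anal.* 46 (2014).
- **[Po]** W. Pompe, Korn's first inequality with variable coefficients and its generalization, *Comment. Math. Univ. Carolin.* 44 (2003).
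- **[Tv]** B. Tvedt, Quasilinear equations for viscoelasticity of strain-rate type, *Arch. Ration. Mech. Anal.* 189 (2008).
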